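\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ubar}{\overline{u}}
\DeclareMathOperator{\cav}{cav}

\begin{document}
\title{Cross-verification without Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atakan, Ekmekci and Renou showed that two like-minded experts, who choose their information and then advise a decision-maker by cheap talk, can earn the Bayesian persuasion payoff in equilibrium. Their proof combines a supporting hyperplane, linear programming duality and a fixed-point theorem. This paper proves the same theorem with none of these tools. Two conflicting reports point to only two possible signals, and an action that deters lying at both exists because a line segment is connected.
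\end{abstract}

\section{Introduction}

A decision-maker who hears different reports from two identically informed experts knows that one of them has lied. He does not know which one, and he can credibly threaten only those actions that are optimal for him at some belief. \citet{AER}, henceforth AER, showed that such threats are enough. If the experts share the same preferences and choose what to learn, then in some equilibrium they report truthfully and do as well as they would with commitment. This paper gives a short and elementary proof of that theorem.\medskip

AER's proof goes through a \emph{uniform} punishment: one credible mixed action that deters lying at every signal of the experts' optimal experiment. To find it, they derive an inequality from a supporting hyperplane, use linear programming duality to show that a certain correspondence has non-empty values, prove that it is lower hemi-continuous, and apply a fixed-point theorem.\medskip

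The proof below rests on three observations. First, after reports $s$ and $t$, the decision-maker needs to deter only an expert who saw $s$ and an expert who saw $t$. Second, every best reply to a belief between the two posteriors deters at least one of them, since otherwise pooling the two signals would improve on the optimal experiment. Third, the best replies at one end of this segment of beliefs deter the first expert, and those at the other end deter the second. By connectedness, some best reply deters both.\medskip

The argument has no case distinctions, and it applies unchanged to compact action sets. I also show that the saving cannot be had by streamlining the construction of a uniform punishment: the existence of uniform punishments yields Brouwer's theorem in every dimension. This last result serves only to compare the two approaches and is not used in proving the theorem.\medskip

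\textbf{\textit{Related literature.}} The model and the theorem are AER's. They connect cheap talk \citep{CS} with Bayesian persuasion \citep{KG}.\footnote{Numbering and descriptions of AER's arguments refer to the arXiv version. I have not had access to the text of the journal version. The comparison in Section 4 applies to any proof of their uniform punishment lemma.} The closest antecedent of the approach taken here is their Remark 6. It states the pairwise punishment property, as a means of passing to sequential equilibrium, and notes that their fixed-point argument can be adapted to give it. Inequality (\ref{eq:pool}) below is the two-signal case of their Claim 1, which I obtain by a standard pooling perturbation. What this paper adds is the elementary proof of the pairwise property, its use in place of the uniform one, and the comparison in Section 4.\medskip

Deterring lies one pair of reports at a time is a familiar device in work on full revelation with two senders; see \citet{Bat} and \citet{AT}. The covering argument is the one-dimensional case of the lemma of \citet{KKM}, in which that lemma amounts to the connectedness of an interval. Section 4 adapts the idea of \citet{Uzawa}, who derived Brouwer's theorem from the existence of Walrasian equilibrium. In a different model, with one sender and verifiable evidence, \citet{AS} also reach the persuasion payoff without commitment. There, a punishing action is a hypothesis of the main theorem.

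\section{The Model}

The game is that of AER. There are a finite set of states $\Omega$, a common prior $\pi^{\circ}\in\Delta(\Omega)$, and a finite set of actions $A$. If action $a$ is taken in state $\omega$, each of two experts receives $u(a,\omega)$ and the decision-maker receives $v(a,\omega)$. Expected payoffs from a mixed action $\alpha$ at a belief $\pi$ are written $u(\alpha,\pi)$ and $v(\alpha,\pi)$.\medskip

As in \citet{GK}, an \emph{experiment} is a finite measurable partition of $\Omega\times[0,1]$, whose cells are called \emph{signals}. Play proceeds as follows.
\begin{enumerate}
\item The experts simultaneously pick experiments $\sigma_1$ and $\sigma_2$, which all players then see.
\item Nature draws a point of $\Omega\times[0,1]$ from the product of $\pi^{\circ}$ and the uniform distribution. Expert $i$ alone learns the cell of $\sigma_i$ that contains it, and sends a private message to the decision-maker. The message sets are large enough to name every signal.
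\item The decision-maker reads the two messages and acts.
\end{enumerate}
In particular, experts who pick the same experiment see the same signal.\medskip

\emph{Equilibrium} means weak perfect Bayesian equilibrium, with beliefs consistent with the chosen experiments after every pair $(\sigma_1,\sigma_2)$, on or off the path. An equilibrium is \emph{truthful} if, on its path, the experts pick the same experiment and both report the signal that they see. Finally, let
\[
BR(\pi):=\{\alpha\in\Delta(A): v(\alpha,\pi)\geq v(a,\pi)\text{ for all }a\in A\}.
\]
This set of best replies is non-empty, compact and convex.

\section{The Main Result}

Let $\ubar(\pi):=\max_{\alpha\in BR(\pi)}u(\alpha,\pi)$. A \emph{splitting} is a finite family $(\lambda_s,\pi_s)_{s\in S}$ of probability weights and beliefs with $\sum_s\lambda_s\pi_s=\pi^{\circ}$. Its value is $\sum_s\lambda_s\ubar(\pi_s)$. The \emph{commitment value} $\cav\ubar(\pi^{\circ})$ is the largest value of a splitting. \citet{KG} show that this maximum is attained, and that it is the best payoff of an expert who can commit to disclosing his signal.\medskip

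Fix an optimal splitting $(\lambda_s,\pi_s)_{s\in S}$, and discard any terms of weight zero. For each $\omega$ with $\pi^{\circ}(\omega)>0$, cut $\{\omega\}\times[0,1]$ into intervals of lengths $\lambda_s\pi_s(\omega)/\pi^{\circ}(\omega)$ and assign the $s$-th interval to signal $s$. Assign states of prior probability zero to any one signal. In the resulting experiment $\sigma^{*}$, signal $s$ has probability $\lambda_s>0$ and posterior $\pi_s$.

\begin{thm}[AER]
The game has a truthful equilibrium in which each expert's payoff is $\cav\ubar(\pi^{\circ})$.
\end{thm}

A numerical variant of AER's first example shows the idea. There are two states, a belief is the probability of the second, and the prior is $1/2$. The table lists payoffs state by state.
\[
\begin{array}{c|c|c|c|c}
a & v(a,\cdot) & \text{best reply on} & u(a,\cdot) & \big(u(a,1/4),\,u(a,3/4)\big)\\ \hline
a_1 & (6,0) & [0,1/4]   & (-1,3) & (0,2)\\
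a_2 & (5,3) & [1/4,1/2] & (-5,3) & (-3,1)\\
a_3 & (3,5) & [1/2,3/4] & (3,-5) & (1,-3)\\
a_4 & (0,6) & [3/4,1]   & (3,-1) & (2,0)
\end{array}
\]
Here $\ubar\leq0$, with equality only at $1/4$ and $3/4$, so these are the optimal posteriors. Truthful reporting pays $0$ at each. A punishment must therefore make both entries in the last column non-positive, and no pure action does so.\medskip

Now move the belief from $1/4$ to $3/4$, letting the decision-maker mix where he is indifferent. The last column traces the polygonal path through $(0,2)$, $(-3,1)$, $(1,-3)$ and $(2,0)$. The path starts in the closed left half-plane, ends in the closed lower half-plane, and never leaves their union. It must therefore meet their intersection. Indeed, the even mixture of $a_2$ and $a_3$ gives $(-1,-1)$. The next lemma says that this always happens.

\begin{lem}[Pairwise punishment]
For any two distinct signals $s,t\in S$, there are a belief $\pi_{st}$ on the segment $[\pi_s,\pi_t]$ and a mixed action $\alpha_{st}\in BR(\pi_{st})$ such that
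\[
u(\alpha_{st},\pi_s)\leq\ubar(\pi_s)\qquad\text{and}\qquad u(\alpha_{st},\pi_t)\leq\ubar(\pi_t).
\]
\end{lem}

I first deduce the theorem. The proof of the lemma closes the section.

\begin{proof}[Proof of Theorem 1]
For $s\neq t$, take $(\pi_{st},\alpha_{st})$ from Lemma 1. Set $\pi_{ss}:=\pi_s$, and choose $\alpha_{ss}\in BR(\pi_s)$ with $u(\alpha_{ss},\pi_s)=\ubar(\pi_s)$. Both experts pick $\sigma^{*}$, and they form their beliefs by Bayes' rule. Play continues as follows.
\begin{itemize}
\item After $(\sigma^{*},\sigma^{*})$, the experts report their signals. The decision-maker reads any message outside $S$ as one fixed element of $S$. After reports $(s,t)$, he believes $\pi_{st}$ and plays $\alpha_{st}$.
\item After any other pair of experiments, each expert sends a fixed message. Whatever he hears, the decision-maker keeps his prior and plays a fixed element of $BR(\pi^{\circ})$.
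\end{itemize}

The decision-maker always plays a best reply to his belief, and his beliefs obey Bayes' rule wherever it applies. After conflicting reports $(s,t)$, his belief is consistent with $\sigma^{*}$, since it comes from dividing probability between the signals $s$ and $t$.

After $(\sigma^{*},\sigma^{*})$, an expert who sees $s$ knows that the other expert reports $s$. The truth pays him $\ubar(\pi_s)$. A report $t\neq s$ pays him $u(\alpha_{ts},\pi_s)$ if he is expert 1 and $u(\alpha_{st},\pi_s)$ if he is expert 2. By Lemma 1, neither exceeds $\ubar(\pi_s)$. After any other pair of experiments, messages are ignored, so every message is optimal.

Finally, picking $\sigma^{*}$ pays an expert $\sum_s\lambda_s\ubar(\pi_s)=\cav\ubar(\pi^{\circ})$. Any other experiment pays him at most $\ubar(\pi^{\circ})$, whatever he then reports. This is the value of the trivial splitting, so it is at most $\cav\ubar(\pi^{\circ})$.
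\end{proof}

\begin{rem}
AER also allow expert 2 to have payoff $\beta u+(1-\beta)v$ with $\beta\in[0,1]$. The profile above remains an equilibrium in that case, because no deviation by an expert raises the expectation of either $u$ or $v$. For $v$, the reasons are that $\alpha_{ss}$ maximizes $v(\cdot,\pi_s)$ and that the decision-maker does at least as well with the signal as without it.
\end{rem}

\begin{rem}
The proofs of Theorem 1 and Lemma 1 do not use the finiteness of $A$. They hold as written when $A$ is a compact metric space, $u$ and $v$ are continuous, and $\Delta(A)$ has the weak topology. An optimal splitting still exists in this setting \citep{KG}, and no concavity of payoffs is needed.
\end{rem}

\begin{proof}[Proof of Lemma 1]
Let $I:=[\pi_s,\pi_t]$. For $r\in\{s,t\}$, let
\[
D_r:=\{\alpha\in\Delta(A):u(\alpha,\pi_r)\leq\ubar(\pi_r)\}
\]
be the compact set of mixed actions that deter lying at signal $r$.\medskip

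\textbf{Step 1:} \emph{$BR(\pi)\subseteq D_s\cup D_t$ for every $\pi\in I$.}

Write $\pi=x\pi_s+(1-x)\pi_t$ and let $\varepsilon:=\min\{\lambda_s,\lambda_t\}>0$. Take weight $\varepsilon x$ from $\pi_s$ and weight $\varepsilon(1-x)$ from $\pi_t$, and put weight $\varepsilon$ on $\pi$. The result is again a splitting, and its value cannot exceed that of the optimal one. Hence, for every $\alpha\in BR(\pi)$,
\begin{equation}\label{eq:pool}
x\,u(\alpha,\pi_s)+(1-x)\,u(\alpha,\pi_t)\leq\ubar(\pi)\leq x\,\ubar(\pi_s)+(1-x)\,\ubar(\pi_t).
\end{equation}
So $\alpha$ lies in $D_s$ or in $D_t$.\medskip

\textbf{Step 2:} \emph{$BR(\pi)$ meets $D_s\cap D_t$ for some $\pi\in I$.}

For $r\in\{s,t\}$, let $I_r:=\{\pi\in I:BR(\pi)\cap D_r\neq\emptyset\}$. This set contains $\pi_r$, by the definition of $\ubar$. It is closed, being the projection of the compact set $\{(\pi,\alpha)\in I\times D_r:\alpha\in BR(\pi)\}$. By Step 1, $I_s$ and $I_t$ cover $I$. Since $I$ is connected, they share a point $\pi_{st}$.

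The closed sets $BR(\pi_{st})\cap D_s$ and $BR(\pi_{st})\cap D_t$ are then both non-empty, and by Step 1 they cover $BR(\pi_{st})$. Since $BR(\pi_{st})$ is convex, hence connected, they share a point $\alpha_{st}$.
\end{proof}

\section{Uniform Punishments and Fixed Points}

The proof of Theorem 1 is complete. This section measures what was saved by letting the punishment depend on the reports. AER's Lemma 1 gives the following property.
\begin{quote}
(U) For every game as in Section 2 and every optimal splitting with positive weights, there are a belief $\pi$ and an $\alpha\in BR(\pi)$ such that $u(\alpha,\pi_s)\leq\ubar(\pi_s)$ for \emph{all} $s\in S$.
\end{quote}
Section 3 neither uses nor proves (U). The property has uses of its own: AER invoke it in their Remark 2 for a different game, in which the decision-maker does not see the experiments.\medskip

The derivation of (U) can be shortened by introducing a fictitious player, in the manner of \citet{AD}. Let that player choose $s$ and receive $u(a,\pi_s)-\ubar(\pi_s)$, while the decision-maker chooses $a$ and receives $v(a,\pi_s)$. In a mixed Nash equilibrium $(\mu,\alpha)$ of this finite game, $\alpha\in BR(\sum_s\mu_s\pi_s)$. Pooling all signals in the proportions $\mu$, as in Step 1, shows that the fictitious player's equilibrium payoff is at most zero. So is his payoff from each pure choice $s$, which is (U).\medskip

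This shortcut leaves the fixed-point theorem inside Nash's existence theorem. The next result shows that any proof of (U) has to do comparable work. As in \citet{Uzawa}, the point of the statement is that the derivation is elementary.

\begin{prop}
Property (U) implies Brouwer's theorem: for every finite set $\Omega$, every continuous map $f:\Delta(\Omega)\to\Delta(\Omega)$ has a fixed point.
\end{prop}

\begin{proof}[Proof of Proposition 1]
Write $e_\omega$ for the vertices of $\Delta(\Omega)$ and $\|\cdot\|$ for the Euclidean norm. For beliefs $p$ and $q$, let
\[
w(p,q):=(q-p)\cdot(f(p)-p).
\]
This function is continuous, is affine in $q$, and satisfies $|w(p,q)|\leq2\|q-p\|$.

Fix $\delta>0$ and a finite set $N\subseteq\Delta(\Omega)$ that contains the vertices and has a point within $\delta$ of every belief. Consider the game with a uniform prior and two kinds of actions, each of which has a location $\ell(\cdot)\in\Delta(\Omega)$.
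\begin{itemize}
\item Each $a\in N$ is an action, with $\ell(a)=a$ and payoffs $v(a,\omega)=-\|a-e_\omega\|^2$ and $u(a,\omega)=w(a,e_\omega)-2\delta$.
\item For each $\omega$ there is a further action $b_\omega$, with $\ell(b_\omega)=e_\omega$. It pays the decision-maker $0$ in state $\omega$ and $-3$ in all other states, and $u(b_\omega,\omega')=w(e_\omega,e_{\omega'})$.
\end{itemize}

For $a\in N$ we have $v(a,\pi)=-\|a-\pi\|^2+\|\pi\|^2-1$. If $a$ is a best reply at $\pi$, it therefore lies within $\delta$ of $\pi$, and $u(a,\pi)=w(a,\pi)-2\delta\leq0$. Comparison with the action $e_\omega\in N$ shows that $b_\omega$ is a best reply exactly at the belief $e_\omega$, where it pays the experts $0$. Thus $\ubar\leq0$, with equality at the vertices, and splitting the prior into the vertices is optimal.

By (U), there are $\pi_\delta$ and $\alpha_\delta\in BR(\pi_\delta)$ with $u(\alpha_\delta,e_\omega)\leq0$ for all $\omega$. Since $w$ is affine in its second argument,
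\[
\sum_a\alpha_\delta(a)\,w(\ell(a),q)\leq2\delta\qquad\text{for all }q\in\Delta(\Omega).
\]
Every action in the support of $\alpha_\delta$ is located within $\delta$ of $\pi_\delta$. Let $\delta\to0$ along a sequence on which $\pi_\delta$ converges to some $p$. By continuity, $w(p,q)\leq0$ for all $q$. Taking $q=f(p)$ gives $\|f(p)-p\|^2\leq0$.
\end{proof}

\section{Conclusion}

Cross-verification can replace commitment because a disagreement between two experts involves only two signals, however many states and actions there are. Optimality of the experiment ensures that no best reply to a belief between the two posteriors rewards a lie at both signals. Connectedness then supplies a best reply that rewards a lie at neither. Fixed-point theory enters only if a single punishment is required to serve for all disagreements at once.

\end{document}
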